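\documentclass[10pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,cite,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cc}{\nabla\times\nabla\times}
\newcommand{\ac}{\mathfrak{a}}

\begin{document}

\begin{center}
{\LARGE\sffamily\bfseries Coupled and Nonlinear Relaxation for a\\[0.25cm]
Compact Object in Modified Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Vector stars are horizonless solutions of a vector--tensor theory with an exactly Schwarzschild exterior. Two decoupled equations for their odd-parity fluctuations were recently shown to give purely damped modes in place of ringdown. We solve the complete linear problem, for both parities and all multipoles, with the vector--metric coupling included and with an arbitrary regular interior of non-negative density. Our starting point is nonlinear. When the vector is twist-free and has the norm found in these stars, the field equations reduce, with no symmetry assumed, to a linear equation in flat space and one Hamilton--Jacobi equation. In the coupled odd sector, relaxation without ringdown persists under the proposed boundary prescription, but the spectrum changes. The spin-2 poles survive, and extend to exact nonlinear solutions on any spherical shell. The spin-1 poles make the metric singular at the centre and are removed. Continuity of the metric there selects instead a single dipole mode, which decays three times faster than previously found. The general even-parity solution contains a free function for each multipole, and every complex frequency occurs, whatever the boundary conditions. We also construct exact pulsating stars of any period, and show that the past of a vector star does not determine its future.
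\end{abstract}

\section{Introduction}

The way a compact object settles down after a disturbance is one of the most direct tests of its nature. A black hole rings at its quasinormal frequencies \cite{Berti}, and horizonless alternatives are usually expected to ring at shifted frequencies or to produce echoes \cite{CardosoPani}. Tasinato \cite{T26} recently found a different behaviour for the vector stars of \cite{T22}, whose exterior is the stealth Schwarzschild solution of \cite{Chagoya}. With a Neumann condition at the centre and a passive condition at infinity, the spin-1 equation and the source-free spin-2 equation have the purely damped frequencies
\begin{equation}
\omega=-\frac{i\ell}{\Sigma_0}\quad(\text{spin-1}),\qquad
\omega=-\frac{i(\ell-1)}{\Sigma_0}\quad(\text{spin-2}),
\label{old}
\end{equation}
where $\Sigma_0$ is a time scale set by the interior. This result concerns power-law interiors and linear perturbations. It leaves open the coupling between the two odd-parity fields, as well as the whole even-parity sector.

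\smallskip

Several other works bear on these questions. The exterior odd-parity equations were factorized in \cite{Atkins}. Odd perturbations of related black holes were studied in \cite{Kase,Tomizuka}, and both parities were treated in \cite{Yu} for spacelike vectors with other couplings. Stealth solutions of scalar--tensor theories often have a degenerate even sector \cite{deRham}. In the present theory, the static spherical solutions are known to contain a free function of the radius \cite{Atkins}. Zhu and Li \cite{ZL1,ZL2} found the same static degeneracy for a line of couplings, and interpreted it as a failure of the dynamics. We know of no extension of these observations to time-dependent or non-spherical fields.

\medskip

In this work we determine all linear perturbations of a vector star with a general interior profile, and follow several of them to finite amplitude. The tool is a reduction of the nonlinear equations. Every solution with $V^2=-4$ and $V\wedge\dd V=0$ has locally the form
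\begin{equation}
g=-H^{-2}\dd\tau^2+H^2|\dd\bm x+\bm w\,\dd\tau|^2,\qquad V=-2H^{-1}\dd\tau ,
\label{form}
\end{equation}
where $\cc\bm w=0$ in flat space and $H$ obeys one first-order equation. The stars belong to this class.

In the odd sector we integrate the coupled equations explicitly. We impose the prescription of \cite{T26} on the spin-2 field for $\ell\ge2$, and only continuity of the metric at the centre for $\ell=1$. The non-zero frequencies are then exactly
\begin{equation}
\omega_1=-\frac{3i}{\Sigma_0},\qquad
\omega_\ell=-\frac{i(\ell-1)}{\Sigma_0}\quad(\ell\ge2).
\label{new}
\end{equation}
Relaxation without ringdown therefore holds for the full odd-parity system, although none of the spin-1 modes in \eqref{old} survives. Any finite superposition of the $\ell\geq2$ modes extends at late times to an exact solution on any spherical shell, with no shift of the rates.

In the even sector we prove that the norm of the vector cannot fluctuate. This reduces the problem to one equation for two unknowns. As a result, for each $\ell\ge0$ and each $\omega\in\mathbb C$ there are infinitely many physical modes supported inside the star. The freedom persists at finite amplitude, where it gives undamped pulsations and non-unique evolution. The absence of ringdown thus holds for odd parity and fails for even parity.

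\smallskip

Section~\ref{sec:bg} introduces the backgrounds and reduces the nonlinear equations. Sections~\ref{sec:odd} and \ref{sec:even} solve the two linear sectors, and Section~\ref{sec:spec} derives their spectra. Section~\ref{sec:nl} treats finite amplitudes, and Section~\ref{sec:out} discusses what remains open. We set $8\pi G=c=1$ and use signature $(-+++)$.

\section{Theory and background geometry}
\label{sec:bg}

The theory and its vector field equation are
\begin{equation}
\mathcal L=\frac{\mathcal R}{2}-\frac14F_{\mu\nu}F^{\mu\nu}+\frac14G_{\mu\nu}V^\mu V^\nu,
\qquad
E^\nu\equiv\nabla_\mu F^{\mu\nu}+\frac12G^{\nu\mu}V_\mu=0,
\label{lag}
\end{equation}
with $F=\dd V$. The overall sign of $V$ is immaterial.

\subsection{Interior geometry and Schwarzschild exterior}

We label a star by a charge $Q\ge0$ and a continuous, non-decreasing profile $s(r)$, with
\begin{equation}
s(0)=\sigma\in(0,1),\qquad s_r(0)=0,\qquad s=1\quad\text{for } r\ge R .
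\end{equation}
A subscript $r$ denotes $\dd/\dd r$. We take $s$ to be $C^2$ on $[0,R]$ and smooth on $(0,R]$. Define
\begin{equation}
A=\frac1r\int_0^r s^2\,\dd r,\qquad
\rho=R+Q+\int_R^r s\,\dd r,\qquad
W=\sqrt{\rho^2-r^2A}.
\end{equation}
The static solutions of \cite{T22,Atkins} then read
\begin{equation}
g=-A\,\dd t^2+\frac{s^2}{A}\dd r^2+r^2\dd\Omega^2,\qquad
V=-\frac{2\rho}{r}\,\dd(t+\chi),\qquad \chi_r=\frac{sW}{\rho A}.
\label{static}
\end{equation}
Their effective density is $2As_r/(rs^3)\geq0$, and their tangential pressure $p_T=G^\theta{}_\theta=A_rs_r/(2s^3)$ is bounded. The exterior is Schwarzschild with $2M=\int_0^R(1-s^2)\,\dd r>0$, and there
\begin{equation}
\rho=r+Q,\qquad W^2=Q^2+2(M+Q)r .
\label{ext}
\end{equation}
At the centre we set
\begin{equation}
\rho_0=\rho(0)=Q+\int_0^R(1-s)\,\dd r>0,\qquad \Sigma_0=\frac{\rho_0}{\sigma^2}.
\end{equation}
The stars of \cite{T26} correspond to $s=\sigma+(1-\sigma)(r/R)^\gamma$ with $\gamma\ge2$, and to $Q=Q_ER$, $\rho_0=Q_IR$.

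The combination $q=\rho-rs$ satisfies $q_r=-rs_r\le0$, so that $q\ge Q\geq0$. Since $A\le s^2$, differentiating $W^2$ gives
\begin{equation}
r(W^2)_r=W^2-q^2=2rsq+r^2(s^2-A)\ge0 .
\label{Wid}
\end{equation}
Hence $W\ge\rho_0$, and the vector is automatically real. We will often use
\begin{equation}
p\equiv\frac{rW_r}{W}=\frac{W^2-q^2}{2W^2}\in\left[0,\tfrac12\right].
\label{pdef}
\end{equation}

\subsection{The preferred foliation}

We take $\tau=t+\chi$ and $\rho$ as coordinates, and denote $\partial_\tau$ and $\partial_\rho$ by a dot and a prime. Equation~\eqref{static} becomes
\begin{equation}
g=-A\,\dd\tau^2+\frac{2W}{\rho}\dd\tau\,\dd\rho+\frac{r^2}{\rho^2}\left(\dd\rho^2+\rho^2\dd\Omega^2\right).
\end{equation}
This has the form \eqref{form}, with $\rho=|\bm x|>\rho_0$, $\bm w=w\,\bm x/\rho$ and
\begin{equation}
H\equiv e^\Lambda=\frac r\rho,\qquad w=\frac{\rho W}{r^2},\qquad \Lambda'=\frac{q}{sr\rho}.
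\label{bgHw}
\end{equation}
The functions $H$ and $w$ are $C^1$ across $r=R$. The field equations are linear in second derivatives, so there is no surface layer. Likewise, we take perturbations to be piecewise smooth for $r>0$, and require their equations to hold as distributions across $r=R$.

The coordinate $\tau$ is the characteristic coordinate of \cite{T26}, and the transport operator of that work is $\rho\,\partial_\rho$. Since $g^{\tau\tau}=-H^2<0$, its characteristics lie within the \emph{spacelike} leaves orthogonal to $V$.

\subsection{The field equations without symmetry}
\label{sec:red}

Fix a function $\tau$ with timelike gradient. For any metric, let $n=-H^{-1}\dd\tau$ be the unit normal to its leaves, $\bm w$ the shift, and $H^2\gamma_{ij}$ the induced metric. We write $V=2(n+v)$, and use $\Lambda=\ln H$, $\bm w$, $\gamma$ and $v$ as independent fields. This change of variables is algebraic and invertible. Since \eqref{lag} is quadratic in $V$, the action is exactly
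\begin{equation}
S=S_0+2\int\!\dd^4x\sqrt{-g}\;v_\mu E^\mu\big|_{V=2n}+S_2 ,
\label{split}
\end{equation}
where $S_0$ is its value at $v=0$ and $S_2$ is quadratic in $v$. At $v=0$ the field equations are therefore $\delta S_0=0$ and $E^\mu=0$.

\paragraph{The metric equations.}
Let $K_{ij}$ be the extrinsic curvature and $\ac_i=-\partial_i\Lambda$ the acceleration. Then $f\equiv\dd n=\ac\wedge n$ and $-F^2/4=2\ac^2$. The Gauss relations \cite{Wald} are
\begin{equation}
2G_{nn}={}^{(3)}\mathcal R+K^2-K_{ij}K^{ij},\qquad
\mathcal R={}^{(3)}\mathcal R-K^2+K_{ij}K^{ij}+\text{divergence}.
\end{equation}
The extrinsic curvature cancels in $\mathcal R/2+G_{nn}$, leaving $\mathcal L={}^{(3)}\mathcal R+2\ac^2$. We also have
\begin{equation}
{}^{(3)}\mathcal R=H^{-2}\left(\mathcal R[\gamma]-4\Delta_\gamma\Lambda-2|\nabla\Lambda|_\gamma^2\right),\qquad
\ac^2=H^{-2}|\nabla\Lambda|_\gamma^2,\qquad \sqrt{-g}=H^2\sqrt\gamma .
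\label{conf}
\end{equation}
Up to boundary terms, we obtain\footnote{Evaluating a vector--tensor action on a hypersurface-orthogonal unit vector is the standard link between Einstein-aether theory and Ho\v rava gravity \cite{Jacobson}. A rescaling of the spatial metric by a power of the lapse was used in that setting in \cite{GJ}.}
\begin{equation}
S_0=\int\dd\tau\,\dd^3x\,\sqrt\gamma\;\mathcal R[\gamma].
\label{S0}
\end{equation}
This does not depend on $\Lambda$ or $\bm w$. Varying $\gamma$ shows that it is Ricci-flat, hence flat, because the leaves are three-dimensional. Cartesian coordinates on each leaf then give \eqref{form}. From now on, spatial indices are contracted with $\delta_{ij}$ unless they are raised.

\paragraph{The vector equation.}
For the metric \eqref{form} we have $K^i{}_j=H\kappa_{ij}$, where
\begin{equation}
\kappa_{ij}=(D\Lambda)\,\delta_{ij}-\partial_{(i}w_{j)},\qquad
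\kappa=\kappa_{ii},\qquad D=\partial_\tau-\bm w\cdot\nabla .
\end{equation}
We project $E^\nu=2\nabla_\mu f^{\mu\nu}+G^{\nu\mu}n_\mu$. Along the normal,
\begin{equation}
n_\nu\nabla_\mu f^{\mu\nu}=-{}^{(3)}\nabla_i\ac^i=H^{-2}\left(\Delta\Lambda+|\nabla\Lambda|^2\right).
\end{equation}
The Laplacian cancels against the one in \eqref{conf}, and
\begin{equation}
n_\nu E^\nu=\tfrac12H^2\,\mathcal H,\qquad
\mathcal H\equiv\kappa^2-\kappa_{ij}\kappa_{ij}+2e^{-4\Lambda}|\nabla\Lambda|^2 .
\label{En}
\end{equation}
Along the leaf, the Codazzi relation and $\pounds_n\ac_i=-H\partial_iD\Lambda$ give
\begin{align}
G_{i\mu}n^\mu&={}^{(3)}\nabla_jK^j{}_i-\partial_iK
=H\left(\partial_j\kappa_{ij}-\partial_i\kappa+4\kappa_{ij}\partial_j\Lambda-2\kappa\,\partial_i\Lambda\right),\\
\nabla_\mu f^\mu{}_i&=2K^j{}_i\ac_j-K\ac_i-\pounds_n\ac_i
=H\left(\partial_iD\Lambda-2\kappa_{ij}\partial_j\Lambda+\kappa\,\partial_i\Lambda\right).
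\end{align}
All derivatives of $\Lambda$ cancel in the sum that forms $E_i$:
\begin{equation}
E_i=H\left(\partial_j\kappa_{ij}-\partial_i\kappa+2\partial_iD\Lambda\right)=\tfrac12H\,(\cc\bm w)_i .
\label{Ei}
\end{equation}

We have shown that \emph{a configuration with $V^2=-4$ and $V\wedge\dd V=0$ solves all the field equations if and only if it is locally of the form \eqref{form}, with}
\begin{equation}
\cc\bm w=0,\qquad \mathcal H=0 .
\label{exact}
\end{equation}
The first equation is linear and holds for every gradient field. The second is of Hamilton--Jacobi type for $\Lambda$.\footnote{The reduction extends to the couplings of \cite{ZL2}. If $cV^2\mathcal R/2$ is added to \eqref{lag}, with $c>-1/4$, and $V^2=-4/(1+4c)$, then $S_0$ and $E_i$ are only rescaled. The sole change in \eqref{exact} is that the second equation becomes $H^2\mathcal H=4c\,\mathcal R$.}

For the star \eqref{bgHw}, the angular and radial eigenvalues of $\kappa_{ij}$ are
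\begin{equation}
\kappa_\perp=-\frac{wr'}{r}=-\frac{\rho W}{sr^3},\qquad
\kappa_\parallel=-\frac{(Hw)'}{H}=(p-1)\kappa_\perp .
\label{kbg}
\end{equation}
Thus $\mathcal H=2\rho^2\left[(2p-1)W^2+q^2\right]/(s^2r^6)$, which vanishes by \eqref{pdef}. This confirms that \eqref{static} is a solution for every profile $s$.

\section{Odd-parity perturbations}
\label{sec:odd}

Throughout, we write $L=\ell(\ell+1)$ and $k=L-2=(\ell-1)(\ell+2)$.

\subsection{Quadratic action for the coupled system}

By spherical symmetry it suffices to treat axisymmetric perturbations, as in \cite{Chandra}. With $X=r\sin\theta$ and $\Theta=\partial_\theta Y_{\ell0}/\sin\theta$, we set
\begin{equation}
g=g_3+X^2(\dd\phi+\mathcal B)^2,\qquad V=2n+\Psi\,(\dd\phi+\mathcal B),
\end{equation}
where $g_3$ is the background metric in $(\tau,\rho,\theta)$, and
\begin{equation}
\mathcal B=(\Gamma\,\dd\tau+b\,\dd\rho)\,\Theta,\qquad
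\Psi=a\,\Theta\sin^2\theta,\qquad a=\frac{\rho^3}{r}\,\Xi .
\end{equation}
The unknowns $\Gamma$, $b$, $\Xi$ depend on $(\tau,\rho)$. This is the Regge--Wheeler gauge. The omitted $\mathcal B_\theta$ equation follows from the others, by invariance under $\mathcal B\to\mathcal B+\dd\xi$. The variables of \cite{T26,Atkins} are $\beta=\rho\,\Xi$, $h_0=r^2\Gamma$ and $h_1=r^2(\chi_r\Gamma+sb)$.

With $\mathcal G=\dd\mathcal B$, the Kaluza--Klein formulas for the $\mathcal B$-dependent parts of the curvature are
\begin{equation}
\delta\mathcal R=-\tfrac14X^2\mathcal G_{ab}\mathcal G^{ab},\qquad
\delta\mathcal R_{ab}=-\tfrac12X^2\mathcal G_{ac}\mathcal G_b{}^c,\qquad
\mathcal R_{a\hat\phi}=\frac{\nabla^b(X^3\mathcal G_{ab})}{2X^2},
\label{KK}
\end{equation}
where indices and $\nabla$ refer to $g_3$. We insert them in \eqref{lag} and integrate the term $\Psi n^a\mathcal R_{a\hat\phi}/X$ by parts. The quadratic Lagrangian is
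\begin{equation}
\mathcal L^{(2)}=-\frac{X^2}{4}\left(\mathcal G_{ab}\mathcal G^{ab}+2n^an^b\mathcal G_{ac}\mathcal G_b{}^c\right)
+\mathcal G^{ab}\left[\frac{X^2}{4}\dd\!\left(\frac{\Psi n}{X^2}\right)-\Psi\,\dd n\right]_{ab}
-\frac{|\nabla\Psi|^2}{2X^2}+\frac{p_T\Psi^2}{4X^2}.
\end{equation}
The first term involves only the component $\mathcal G_{\rho\theta}=-b\,\partial_\theta\Theta$ along the leaf. In the second term, $\Psi n/X^2=-H^{-4}\Xi\Theta\,\dd\tau$ and $\dd n=H^{-1}\dd\Lambda\wedge\dd\tau$. The derivatives of $H$ cancel, and the square bracket equals $-\frac14X^2H^{-4}\dd(\Xi\Theta)\wedge\dd\tau$. It is contracted with
\begin{equation}
\mathcal G^{\rho\tau}=-(\Gamma'-\dot b)\,\Theta,\qquad
\mathcal G^{\theta\tau}=-\rho^{-2}(\Gamma-wb)\,\partial_\theta\Theta .
\end{equation}
We integrate over the sphere with $\sqrt{-g}=r^2\sin\theta$, using $\partial_\theta(\sin^3\theta\,\partial_\theta\Theta)=-k\,\Theta\sin^3\theta$ and $\partial_\theta(\Theta\sin^2\theta)=-L\,Y_{\ell0}\sin\theta$. Up to a positive constant,
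\begin{equation}
S^{(2)}=\int\dd\tau\,\dd\rho\left[\rho^4(\Gamma'-\dot b)\,\Xi'+k\rho^2(\Gamma-wb)\,\Xi-k\rho^2b^2+a\,\mathcal M a\right],
\label{S2}
\end{equation}
where $\mathcal M$ is the formally self-adjoint operator
\begin{equation}
\mathcal Ma=-H^2\ddot a+\frac{2W}{\rho}\dot a'+\left(\frac W\rho\right)'\dot a+(Aa')'-\frac{L}{r^2}a+\frac{p_T}{2}a .
\label{Mop}
\end{equation}
Varying $\Gamma$, $b$ and $\Xi$ in turn gives
\begin{align}
(\rho^4\Xi')'-k\rho^2\Xi&=0,\label{o1}\\
k\,(2b+w\,\Xi)&=\rho^2\dot\Xi',\label{o2}\\
(\rho^4\Gamma')'-k\rho^2\Gamma&=\mathcal S\equiv(\rho^4\dot b)'-k\rho^2wb+\frac{2\rho^3}{r}\mathcal Ma .\label{o3}
\end{align}
Equation~\eqref{o1} and the left side of \eqref{o3} are the two factorized operators of \cite{T26}. In the exterior, \eqref{o2} reproduces Eq.~(3.5) of \cite{Atkins}.

The operator in \eqref{o1} and \eqref{o3} is the flat Laplacian acting on an axial vector field. These are elliptic equations on each leaf, like those for the instantaneous modes of Ho\v rava gravity \cite{BS}. Their homogeneous solutions can be chosen independently on different leaves, which is the geometric origin of the chiral symmetry of \cite{T26}.

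\subsection{General solution}

Let $\ell\ge2$, and let $\lambda$ run over the roots $\lambda_+=\ell-1$ and $\lambda_-=-\ell-2$ of $\lambda(\lambda+3)=k$. Equations~\eqref{o1} and \eqref{o2} give
\begin{equation}
\Xi=\sum_\lambda C_\lambda(\tau)\rho^\lambda,\qquad
b=\frac12\sum_\lambda\rho^\lambda\left(\frac{\rho\,\dot C_\lambda}{\lambda+3}-wC_\lambda\right).
\label{Xisol}
\end{equation}
We substitute these in $\mathcal S$, with $a_\lambda=\rho^{\lambda+3}/r$. The terms in $\dot C_\lambda$ are multiples of $\rho^{-\lambda}(w\rho^{2\lambda+4})'$, with coefficient $-1/2$ from $b$ and $2$ from $\mathcal M$. Altogether,
\begin{equation}
\mathcal S=\sum_\lambda\rho^{-\lambda}\left[J_\lambda C_\lambda+\frac32\left(w\rho^{2\lambda+4}\right)'\dot C_\lambda-\frac{3\lambda+7}{2(\lambda+3)}\rho^{2\lambda+4}\ddot C_\lambda\right],
\quad
J_\lambda=\frac k2w^2\rho^{2\lambda+2}+2a_\lambda\mathcal Ma_\lambda .
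\end{equation}
For $\Gamma=\rho^\lambda y$, the left side of \eqref{o3} equals $\rho^{-\lambda}(\rho^{2\lambda+4}y')'$. Two integrations give
\begin{equation}
\Gamma=\sum_\lambda\rho^\lambda\left[B_\lambda(\tau)+C_\lambda\!\int\!\frac{\dd\rho}{\rho^{2\lambda+4}}\!\int\! J_\lambda\,\dd\rho+\frac32\dot C_\lambda\!\int\! w\,\dd\rho-\frac{(3\lambda+7)\,\rho^2\ddot C_\lambda}{4(\lambda+3)(2\lambda+5)}\right].
\label{Gsol}
\end{equation}
Equations~\eqref{Xisol} and \eqref{Gsol} are the general solution of the coupled system, with four free functions $B_\lambda$, $C_\lambda$. They hold on both sides of the surface, with the integrals continued across it.

For $\ell=1$, Eq.~\eqref{o2} reduces to $\dot\Xi'=0$. We then use the remaining gauge freedom $(\Gamma,b)\to(\Gamma+\dot\xi,b+\xi')$ to set $b=0$, and obtain $\Gamma$ from \eqref{o3} by two integrations.

\section{Even-parity perturbations}
\label{sec:even}

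We first describe the perturbations that stay within the class \eqref{form}. We then prove that there are no others.

\subsection{The master equation}

An even-parity vector field on a leaf can be written as $z_1Y_{\ell m}\,\bm x/\rho+\nabla(z_2Y_{\ell m})$. The radial component of its double curl is $Lz_1Y_{\ell m}/\rho^2$. Hence \emph{an even-parity field with vanishing double curl is a gradient}. This is also true for $\ell=0$, where every such field is a gradient. By the first of Eqs.~\eqref{exact} we may thus write
\begin{equation}
\delta\Lambda=u(\tau,\rho)\,Y_{\ell m},\qquad \delta\bm w=\nabla\left[\zeta(\tau,\rho)\,Y_{\ell m}\right].
\label{evenans}
\end{equation}
By \eqref{kbg}, the tensor $\kappa\,\delta_{ij}-\kappa_{ij}$ has radial eigenvalue $2\kappa_\perp$ and angular eigenvalue $p\kappa_\perp$. Omitting the harmonic, we find
\begin{equation}
\frac{\delta\mathcal H}{4}=(1+p)\kappa_\perp\left(\dot u-wu'-\Lambda'\zeta'\right)-\kappa_\perp\zeta''
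-p\kappa_\perp\left(\frac{\zeta'}{\rho}-\frac{L\zeta}{2\rho^2}\right)+\frac{\Lambda'}{H^4}\left(u'-2\Lambda'u\right).
\label{dH}
\end{equation}
We introduce the positive, continuous functions
\begin{equation}
P=HW,\qquad U=\frac{(1+p)W^2+\rho q}{r}=\frac{3W^2-q^2+2\rho q}{2r}.
\end{equation}
Equations~\eqref{Wid}, \eqref{bgHw} and \eqref{kbg} imply
\begin{equation}
\kappa_\perp=-\frac{\rho^2P}{sr^4},\qquad Pw=\frac{W^2}{r},\qquad
\frac{P'}{P}=(1+p)\Lambda'+\frac p\rho,\qquad
U'=-\frac{2q^2}{sr^2}-rs_r .
\end{equation}
With these identities, \eqref{dH} becomes
\begin{equation}
\delta\mathcal H=\frac{4\rho^2}{sr^4}\,\mathcal E[u,\zeta],\qquad
\mathcal E[u,\zeta]=(P\zeta')'-\frac{LpP}{2\rho^2}\zeta-(1+p)P\,\dot u+(Uu)'+rs_r\,u .
\label{master}
\end{equation}
The perturbation \eqref{evenans} solves the linearized field equations precisely when $\mathcal E[u,\zeta]=0$.

\subsection{Rigidity of the vector norm}

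A general perturbation also contains $\delta\gamma_{ij}$ and $v=\epsilon\,n+v_i(\dd x^i+w^i\dd\tau)$, where $\delta(V^2)=-8\epsilon$. We show that $\epsilon$ obeys the adjoint of \eqref{master}, which is overdetermined. A similar structure appears in the study of linearization stability in General Relativity \cite{Moncrief}. The argument applies on any open interval of $\tau$.

Vary \eqref{split} with respect to $\Lambda$ and $\bm w$. The term $S_0$ does not contribute, and $S_2$ contributes only at second order. By \eqref{En} and \eqref{Ei}, the first-order equations state that
\begin{equation}
\int\dd\tau\,\dd^3x\left[H^4\epsilon\,\delta\mathcal H+H\,\bm v\cdot\cc\delta\bm w\right]=0
\label{weak}
\end{equation}
for all compactly supported test variations $(\delta\Lambda,\delta\bm w)$. Write $\epsilon=s\,\psi(\tau,\rho)Y_{\ell m}$, with real harmonics, and use test variations of the form \eqref{evenans}. Then \eqref{weak} becomes $\int\psi\,\mathcal E[u,\zeta]\,\dd\tau\,\dd\rho=0$, so that
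\begin{align}
(P\psi')'-\frac{LpP}{2\rho^2}\psi&=0,\label{adj1}\\
(1+p)P\,\dot\psi-U\psi'+rs_r\,\psi&=0.\label{adj2}
\end{align}

\paragraph{The exterior.}
Here $s_r=0$, and \eqref{adj2} gives $\psi=\Phi(\tau+T(\rho))$ with $T'=(1+p)P/U$. Equation~\eqref{adj1} then requires
\begin{equation}
PT'^2\,\ddot\Phi+(PT')'\,\dot\Phi-\frac{pP}{2\rho^2}\,L\Phi=0 .
\end{equation}
For each fixed value of the argument of $\Phi$, this relation holds on an open interval of $\rho$. The three coefficients are real analytic for $r>R$. By \eqref{ext}, at large $r$ they approach non-zero multiples of $r^{3/2}$, $1$ and $r^{-3/2}$ respectively. They are therefore linearly independent on every interval, and $\dot\Phi=L\Phi=0$. So $\psi$ is constant outside the star, and zero if $\ell\geq1$.

\paragraph{The interior.}
On each leaf, \eqref{adj1} is a regular ordinary differential equation for $\rho>\rho_0$. By uniqueness, $\psi$ takes the same constant value inside the star. For $\ell=0$, Eq.~\eqref{adj2} now gives $s_r\psi=0$, and $s_r$ does not vanish identically because $\sigma<1$. We conclude that
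\begin{equation}
\delta(V^2)=0\qquad\text{for every }\ell\ge0 .
\end{equation}
No boundary condition was used at the centre or at infinity.

\paragraph{The remaining fields.}
With $\epsilon=0$, Eq.~\eqref{weak} gives $\cc(H\bm v)=0$, hence $H\bm v=\nabla\xi$ for some function $\xi$. To first order $V$ is then proportional to $\dd(\tau-\xi)$, and using $\tau-\xi$ as the time coordinate sets $v=0$. The equation for $\gamma$ now says that $\delta\gamma_{ij}$ has zero linearized curvature. The leaves are simply connected, so a spatial gauge transformation removes $\delta\gamma_{ij}$. We are back in the class \eqref{form}.

It follows that \emph{every even-parity perturbation is gauge equivalent to \eqref{evenans} with $\mathcal E[u,\zeta]=0$}. The function $u(\tau,\rho)$ is arbitrary, and $\zeta$ follows from a regular linear ordinary differential equation on each leaf.

\paragraph{Residual gauge freedom.}
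A gauge vector that preserves $v=0$ has $\xi^\tau=\xi^\tau(\tau)$. If it also preserves $\gamma_{ij}=\delta_{ij}$, its spatial part is $-\dot\xi^\tau\bm x$ plus a $\tau$-dependent Euclidean motion. Such transformations affect only $\ell\le1$, and on any one leaf they generate a finite-dimensional space of perturbations. For $\ell\ge2$, the functions $u$ and $\zeta$ are gauge invariant.

\section{Spectral problem and relaxation modes}
\label{sec:spec}

We now take all perturbations proportional to $e^{-i\omega\tau}=e^{-i\omega t}e^{-i\omega\chi}$. Thus $\omega$ is the frequency with respect to Schwarzschild time.

\subsection{The coupled odd-parity spectrum}

The prescription of \cite{T26}, applied to the spin-2 field, consists of three conditions:
\begin{enumerate}
\item[(a)] the fields and their fluxes are continuous at $r=R$;
\item[(b)] $\partial_r\Gamma\to0$ as $r\to0$, with the derivative taken at fixed $t$;
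\item[(c)] the branch $\lambda_-$ is absent at infinity.
\end{enumerate}
Condition (a) is already built into the solutions of Section~\ref{sec:odd}. Condition (b) implies the much weaker requirement
\begin{equation}
r\,\Gamma\to0\qquad\text{as } r\to0 .
\label{cont}
\end{equation}
Since $r\Gamma$ is proportional to an orthonormal component of the metric perturbation, \eqref{cont} expresses its continuity at the centre. We examine this requirement first, with no condition on the vector field.

Near the centre,
\begin{equation}
\rho=\rho_0+\sigma r+O(r^3),\qquad w=\frac{\rho_0^2}{r^2}\left[1+O(r)\right],\qquad
(Aa')'=\left[1+O(r^2)\right]\partial_r^2a+O(r)\,\partial_ra ,
\end{equation}
with derivatives taken along the leaf. If \eqref{cont} holds, the term $k\rho^2\Gamma$ in \eqref{o3} is $o(1/r)$. Integrating \eqref{o3} twice then shows that, for $j=3,4$,
\begin{equation}
\mathcal S=\frac{c}{r^j}+O(r^{1-j})\quad\Longrightarrow\quad
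\Gamma=\frac{\sigma^2c}{(j-1)(j-2)\rho_0^4}\,r^{2-j}+o(r^{2-j}).
\label{rule}
\end{equation}
This is compatible with \eqref{cont} only if $c=0$.

\paragraph{Multipoles $\ell\ge2$.}
Let $\Xi_0$ and $\Xi_1$ be the values of $\Xi$ and $\Xi'$ at $\rho_0$. The leading terms of $\mathcal S$ are $\frac k2\rho^2w^2\Xi$ and $2\rho^3(2-L)a/r^3$, so that
\begin{equation}
\mathcal S=-\frac{3k}{2}\,\frac{\rho_0^6\,\Xi_0}{r^4}+O(r^{-3}).
\label{lead}
\end{equation}
Hence $\Xi_0=0$. The function $a=\rho^3\Xi/r$ is then $C^2$ up to the centre, and $b'=O(r^{-2})$. The leading terms become $\frac k2\rho^2w^2\Xi$ and $-2L\rho^3a/r^3$, which give
\begin{equation}
\mathcal S=-\frac{3L+2}{2}\,\frac{\sigma\rho_0^6\,\Xi_1}{r^3}+O(r^{-2}).
\end{equation}
Hence $\Xi_1=0$ as well. Equation~\eqref{o1} is regular at $\rho_0>0$, so $\Xi$ vanishes identically, and so does $b$. Thus \emph{continuity of the metric at the centre excludes every spin-1 perturbation with $\ell\ge2$}.

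We are left with $\mathcal S=0$, and condition (c) gives $\Gamma\propto e^{-i\omega\tau}\rho^{\ell-1}$. At fixed $t$ we have $\partial_r=\chi_r\partial_\tau+s\,\partial_\rho$, with $\chi_r(0)=1/\sigma$. Condition (b) becomes
\begin{equation}
-\frac{i\omega}{\sigma}+\frac{\sigma(\ell-1)}{\rho_0}=0
\qquad\Longrightarrow\qquad
\omega_\ell=-\frac{i(\ell-1)}{\Sigma_0}.
\label{oml}
\end{equation}
The coupled system has exactly one mode for each $(\ell,m)$ with $\ell\geq2$.

\paragraph{The dipole.}
For $\ell=1$ and $\omega\ne0$, Eq.~\eqref{o2} gives $\Xi'=0$, so the branch $\lambda_-$ of the vector is automatically absent. With $a=\rho^3\Xi/r$ we have
\begin{equation}
(Aa')'-\frac{2a}{r^2}=-\frac{6\sigma\rho_0^2\,\Xi}{r^2}+O(r^{-1}),\qquad
\frac{2W}{\rho}\dot a'=-\frac{2\rho_0^3\,\dot\Xi}{\sigma r^2}+O(r^{-1}).
\end{equation}
The other terms of \eqref{Mop} are $O(r^{-1})$. Therefore
\begin{equation}
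\mathcal S=-\frac{4\rho_0^6}{\sigma r^3}\left(\dot\Xi+\frac{3\,\Xi}{\Sigma_0}\right)+O(r^{-2}).
\end{equation}
By \eqref{rule}, a mode with $\Xi\neq0$ must have
\begin{equation}
\omega_1=-\frac{3i}{\Sigma_0}.
\end{equation}
Conversely, at this frequency $\Gamma=O(\ln r)$, and \eqref{cont} holds. This rate involves no adjustable boundary parameter. The mode does not obey a Neumann condition on $\beta$, which would require $\omega=-i/\Sigma_0$ and so violate \eqref{cont}.

It remains to consider $\Xi=0$. Then $\Gamma=B_0(\tau)+B_{-3}(\tau)\rho^{-3}$. The first term is pure gauge, and the second is the branch excluded by (c), which we retain for the dipole. This completes the derivation of \eqref{new}.

All the rates depend on the interior only through $\Sigma_0$, and they vanish when $\sigma\to0$ at fixed $\rho_0$. The modes grow at most as a power of $\rho$ along a leaf. At fixed $t$ they decay at large $r$, because $\chi$ grows like $r^{1/2}$.

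\paragraph{How much depends on the prescription?}
For $\ell\ge2$, the absence of oscillations holds for all real boundary data. Let $\Gamma=e^{-i\omega\tau}y(\rho)$, with $y$ any fixed real combination of the two branches, and impose $(\partial_r+\eta)\Gamma=0$ at the centre with $\eta$ real. There is no mode if $y(\rho_0)=0$. Otherwise there is a single mode, with purely imaginary frequency $\omega=-i\sigma\left[\eta+\sigma y'(\rho_0)/y(\rho_0)\right]$. Its sign and size depend on the data.

The existence of the modes \eqref{oml} does rely on accepting a mild singularity. Equation~\eqref{KK} gives $\mathcal R_{t\hat\phi}=k\,\Gamma(\rho_0)\,\partial_\theta Y_{\ell0}/(2r)+O(1)$, which is integrable but unbounded. Bounded curvature would require $\Gamma(\rho_0)=0$. Together with the absence of either branch at infinity, this leaves no odd-parity mode with $\ell\ge2$.

\subsection{The even-parity spectrum}
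\label{sec:evenspec}

Fix any $\ell\ge0$ and any $\omega\in\mathbb C$, and choose an interval $[\rho_1,\rho_2]$ strictly between the centre and the surface. For a smooth radial profile $u$ with compact support in $(\rho_1,\rho_2)$, the equation $\mathcal E=0$ reads
\begin{equation}
(P\zeta')'-\frac{LpP}{2\rho^2}\zeta=-i\omega(1+p)Pu-(Uu)'-rs_ru .
\end{equation}
We solve it with $\zeta=\zeta'=0$ at $\rho_1$. The solution vanishes near $\rho_2$ if $\zeta(\rho_2)=\zeta'(\rho_2)=0$. These are two linear conditions on the infinite-dimensional space of profiles $u$. They leave an infinite-dimensional space of solutions, of which at most a finite-dimensional subspace is pure gauge.

Hence \emph{every complex number is an even-parity eigenfrequency of infinite multiplicity, for every multipole}. This includes undamped and exponentially growing modes. They vanish near the centre and throughout the exterior, so no boundary condition at the centre, at the surface or at infinity can remove them.

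\section{Relaxation and ringing at finite amplitude}
\label{sec:nl}

Solutions of a degenerate linear system need not approximate solutions of the nonlinear one. Equations~\eqref{exact} allow us to test this directly. In this section a bar denotes the static star, and we write
\begin{equation}
\Lambda=\bar\Lambda+u,\qquad \bm w=\bar{\bm w}+\bm z ,
\end{equation}
where $u$ and $\bm z$ are finite.

\subsection{Exact relaxing solutions}

Fix any shell $\rho_0<\rho_1\le\rho\le\rho_2<\infty$, which may contain the surface. Let $\bm z$ be smooth on the shell for all $\tau\in\mathbb R$, with $\cc\bm z=0$, and uniformly small together with its derivatives up to third order. We claim that $\mathcal H=0$ has a solution for all $\tau$, with $u=0$ at $\rho=\rho_2$.

By \eqref{master}, $\partial\mathcal H/\partial u'=4\rho^2U/(sr^4)>0$ on the background. The implicit function theorem therefore puts the equation in the form
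\begin{equation}
u'=\mathcal F(\rho,y,u,\pi),
\end{equation}
where now $y=(\tau,\theta,\phi)$ and $\pi=\partial_yu$. The function $\mathcal F$ is continuous in $\rho$ and smooth on each side of the surface. We apply the method of characteristics \cite{Evans}, integrating
\begin{equation}
\frac{\dd y}{\dd\rho}=-\mathcal F_\pi,\qquad
\frac{\dd\pi}{\dd\rho}=\mathcal F_y+\pi\mathcal F_u,\qquad
\frac{\dd u}{\dd\rho}=\mathcal F-\pi\cdot\mathcal F_\pi
\label{char}
\end{equation}
from $\rho_2$ to $\rho_1$, with $u=\pi=0$ initially. For $\bm z=0$ the curves are $\tau+T(\rho)=\text{constant}$ at fixed angles, where $T'=(1+p)P/U$. The interval in $\rho$ is finite. For small $\bm z$, the map $y(\rho_2)\mapsto y(\rho)$ is thus uniformly $C^1$-close to a time translation, and is a diffeomorphism of $\mathbb R\times S^2$. The characteristics fill the shell without crossing, which proves the claim. The solution is $C^1$ across the surface, so no surface layer arises.

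Now take any finite real superposition of the modes \eqref{oml},
\begin{equation}
\bm z=\sum_{\ell\ge2,\,m}c_{\ell m}\,e^{-(\ell-1)\tau/\Sigma_0}\;\bm x\times\nabla\left(\rho^\ell Y_{\ell m}\right).
\label{zrel}
\end{equation}
This field is harmonic and divergence-free, so its double curl vanishes. The same is true after multiplying it by a function of $\tau$ that vanishes for $\tau\le\tau_0-1$ and equals one for $\tau\geq\tau_0$. The product is small if $\tau_0$ is large enough, and the construction above applies.

An axial field does not contribute to $\mathcal H$ at first order. At $u=\pi=0$, both $\mathcal F$ and $\mathcal F_y$ are therefore $O(e^{-2\tau/\Sigma_0})$. Each characteristic spans a bounded interval of $\tau$, so Gronwall's inequality applied to \eqref{char} gives
\begin{equation}
\bm w=\bar{\bm w}+\bm z,\qquad H=\bar H\left[1+O\left(e^{-2\tau/\Sigma_0}\right)\right],\qquad \tau\ge\tau_0 .
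\end{equation}
This is \emph{an exact solution on the shell that relaxes to the star}. Its shift is precisely the linear superposition \eqref{zrel}, with no correction to the rates and no axial mode coupling.

The same construction applies to the modes of Section~\ref{sec:evenspec}. We take for $\bm z$ a small multiple of the real part of $\nabla(\zeta Y_{\ell m})$, cut off at early and late times. The solution depends smoothly on the amplitude, and its first-order part solves \eqref{master} with $u=0$ at $\rho_2$. Each of these modes is thus tangent to a family of exact solutions on the shell, over any finite time interval.

\subsection{Exact pulsations and loss of uniqueness}

In spherical symmetry we can construct solutions on the whole region $r>0$. Choose an interval $[\rho_1,\rho_2]$ inside the star on which $s_r>0$. Let $u_1$, $u_2$ be linearly independent smooth functions with compact support in $(\rho_1,\rho_2)$, with $u_2\ge0$. For any $\Omega>0$, set
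\begin{equation}
u=\varepsilon\cos(\Omega\tau)\,u_1(\rho)+c(\tau)\,u_2(\rho),
\label{puls}
\end{equation}
and take $\bm w$ radial, so that its curl vanishes.

On the background, $\partial\mathcal H/\partial w'=4\rho^2P/(sr^4)>0$. For small $(\varepsilon,c,\dot c)$, the condition $\mathcal H=0$ is then a regular first-order equation for $w$ on each leaf. We integrate it outward from $w=\bar w$ at $\rho_1$. The result joins smoothly onto the static star if the mismatch $\mu=P\,(w-\bar w)|_{\rho_2}$ vanishes.

This mismatch is a smooth function of $(\tau,\varepsilon,c,\dot c)$, periodic in $\tau$. Its linear part follows by integrating \eqref{master} with $L=0$ and $\zeta'=w-\bar w$:
\begin{equation}
\mu=m_1\dot c-m_0\,c+O\left(|\varepsilon|+c^2+\dot c^2\right),\qquad
m_1=\int(1+p)Pu_2\,\dd\rho,\qquad m_0=\int rs_ru_2\,\dd\rho .
\end{equation}
Both $m_0$ and $m_1$ are positive. We can therefore solve $\mu=0$ for $\dot c$, which gives a first-order equation for $c(\tau)$ with period $2\pi/\Omega$. For $\varepsilon=0$ it has the solution $c=0$, where its period map has derivative $\exp[2\pi m_0/(m_1\Omega)]\ne1$. By the implicit function theorem, there is a periodic solution $c=O(\varepsilon)$ for all small $\varepsilon$.

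The time dependence cannot be removed by a change of coordinates. The leaves are fixed by $V$ and labelled by the static exterior. On each leaf, $\rho$ is fixed by integrating $\dd\ln\rho=\dd l/r$ inward, with $\dd l$ the proper radial length. The areal radius $\rho\,e^{\Lambda}$ is thus an invariantly defined function of $(\tau,\rho)$, and by \eqref{puls} it oscillates.

We conclude that \emph{every star of Section~\ref{sec:bg} admits exact undamped pulsations of every period}, with its centre and its exterior unchanged.

Finally, replace $\cos(\Omega\tau)$ by a smooth function that vanishes for $\tau\le0$ and is positive afterwards. Solve $\mu=0$ with $c=0$ for $\tau\le0$. The solution exists up to any prescribed time if $\varepsilon$ is small enough. It coincides with the static star for all $\tau\le0$ and differs from it later. The initial value problem for a vector star therefore has infinitely many inequivalent solutions.

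\section{Outlook}
\label{sec:out}

We have solved the linearized field equations around vector stars with a general regular interior. In the odd sector, the relaxation found in \cite{T26} extends to the coupled system, with the spectrum \eqref{new}, and for $\ell\ge2$ to finite amplitude. In the even sector the spectrum is the whole complex plane. Both results trace back to \eqref{S0}: at the norm selected by these stars, the lapse and shift drop out of the twist-free action.

Our results have three limitations. The odd-parity spectrum rests on the boundary prescription of \cite{T26}, which we have adopted rather than derived, and its modes are mildly singular at the centre. The nonlinear relaxing solutions are constructed on shells, and we do not control them at the centre or at infinity. The nonlinear reduction assumes zero twist and $V^2=-4$, although the linear analysis assumes neither.

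A waveform for these objects cannot be predicted from \eqref{lag} alone, because no boundary condition fixes the even-parity motion. Additional terms in the bulk action are needed. It would be worthwhile to find terms that remove the free function in \eqref{master} while preserving the stars, and to determine whether the rates \eqref{new} survive their introduction.

\end{document}
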